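# Upper deviations and the law of the iterated logarithm for the capacity of branching random walks in low dimensions

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $R_n$ be the range of a critical branching random walk with $n$ particles in $\mathbb Z^d$, $d\in\{3,4,5\}$. We find the logarithmic asymptotics, including the leading constant, of $\mathbb P(\operatorname{cap}R_n\ge t\,n^{(d-2)/4})$ for all $t\to\infty$ such that the cost is sublinear in $n$. The cost is $\kappa_3(t\log t)^{4/3}$, $\kappa_4t^2$ or $\kappa_5t^4$ according to the dimension, and $\kappa_3$ is explicit. We also obtain the tail of the capacity of the support of the integrated super-Brownian excursion, and a law of the iterated logarithm for the walk indexed by a Galton–Watson forest.

## 1. Introduction

Bai and Hu [6, 7] determined the typical size of the capacity of a critical branching random walk in dimensions $3$, $4$ and $5$. This paper determines how large it can be.

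The capacity of a finite set $A\subset\mathbb Z^d$, $d\ge3$, is
$$\operatorname{cap}A=\sum_{x\in A}\mathsf P_x(\text{simple random walk never returns to }A).$$
Let $\mu$ be a law on $\mathbb N$ and $\theta$ a law on $\mathbb Z^d$ such that
$$\left.\begin{array}{l}\mu\text{ has mean }1,\text{ variance }\sigma^2>0\text{ and a finite exponential moment,}\\ \theta\text{ is symmetric, irreducible and has a finite exponential moment.}\end{array}\right\}\tag{1.1}$$
Write $v$ for the largest eigenvalue of the covariance matrix of $\theta$.

Given a rooted plane tree, put independent $\theta$-distributed displacements on its edges, and let $V_u$ be their sum along the path from the root to $u$. The range is the set of all the $V_u$. Two trees will be used.

* $\mathcal T$ is a $\mu$-Galton–Watson tree, and $\mathcal T_n$ is $\mathcal T$ conditioned to have $n$ vertices. We only consider $n$ for which this event has positive probability. The range of $\mathcal T_n$ is $R_n$.
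* The forest of [6] consists of a ray $w_0,w_1,\dots$ with an independent copy of $\mathcal T$ rooted at each $w_i$. We list its vertices $u_0,u_1,\dots$ tree by tree, in depth-first order, and put $R[0,n]=\{V_{u_0},\dots,V_{u_n}\}$.

From now on $d\in\{3,4,5\}$, $\gamma=\frac{d-2}4$ and $q=\frac1{1-\gamma}=\frac4{6-d}$. It is proved in [6] that $\operatorname{cap}R[0,n]=n^{\gamma+o(1)}$ almost surely. By [7, Theorem 1.1 and the remark following it],
$$n^{-\gamma}\operatorname{cap}R_n\longrightarrow X\quad\text{in law},\qquad 0<X<\infty\ \text{ a.s.}\tag{1.2}$$
Here $dX$ is the Newtonian capacity of a linear image of the support of the integrated super-Brownian excursion (ISE). Set
$$I_3(t)=(t\log t)^{4/3},\qquad I_4(t)=t^2,\qquad I_5(t)=t^4 .$$

**Theorem 1.1.** *Assume (1.1). There is $\kappa_d\in(0,\infty)$ such that, whenever $t_n\to\infty$ and $I_d(t_n)=o(n)$,*
$$\log\mathbb P\big(\operatorname{cap}R_n\ge t_n\,n^{\gamma}\big)\sim-\kappa_d\,I_d(t_n).\tag{1.3}$$
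*Moreover $\log\mathbb P(X\ge t)\sim-\kappa_dI_d(t)$ as $t\to\infty$, and*
$$\kappa_3=6\Big(\frac{\sigma^2}{\pi^4v^2}\Big)^{1/3}.$$

Write $\log_2=\log\log$ and $\log_3=\log\log\log$, and put
$$\varphi_3(n)=\frac{n^{1/4}(\log_2n)^{3/4}}{\log_3n},\qquad \varphi_4(n)=(n\log_2n)^{1/2},\qquad\varphi_5(n)=n^{3/4}(\log_2n)^{1/4}.$$

**Theorem 1.2.** *Assume (1.1). There is a constant $c_d\in(0,\infty)$ such that almost surely*
$$\limsup_{n\to\infty}\frac{\operatorname{cap}R[0,n]}{\varphi_d(n)}=c_d .$$
*In dimension three, $c_3=2^{5/4}\,3^{-7/4}\,\pi\,\sqrt{v\max(\sigma,2/\sigma)}$.*

**Remark 1.3.** The exponential moment of $\mu$, which [6, 7] do not need, is used in Lemma 2.1 and in (2.2). The convergence (1.2) enters the proof of (1.3) only for $d=4,5$. We do not compute $\kappa_d$ or $c_d$ in these two dimensions. $\square$

The condition $I_d(t_n)=o(n)$ allows every capacity that is $o(n)$ when $d=4,5$, and $o(n/\log n)$ when $d=3$. Thus the tail constant of ISE governs the discrete walk far beyond the range of (1.2).

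The mechanism depends on the dimension. For $d=4,5$ the tree splits into many pieces, placed so that they hardly screen one another. For $d=3$ such pieces always screen one another logarithmically, and it is optimal to stretch one line of descent. In the forest this line runs along the ray when $\sigma^2>2$ and inside a single tree when $\sigma^2<2$, which explains the maximum in $c_3$.

Let us mention the closest earlier work. The cardinality of $R_n$ was studied by Le Gall and Lin [14], and its capacity for $d\ge6$ by Bai and Wan [8]. For simple random walk, Dembo and Okada [9] proved the laws of the iterated logarithm for the capacity and discovered the factor $1/\log_3n$ in dimension three. Lemma 4.2 below adapts their lower bound, and Lemma 3.1 extends their estimate for chains of balls to branched sets. Upper deviations by concatenation go back to Hamana and Kesten [11] for the volume of the range, and to Asselah and Schapira [5] for its capacity. The exponent $4/3$ for large displacements of ISE is classical [3, 16].

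A branching walk cannot be cut into independent time intervals. A union bound over the places where the tree could be cut loses powers of $n$, which is too much at the speed $\log_2n$ needed for Theorem 1.2. Our main tool is a finite-size criterion for subadditive functionals of $\mathcal T_n$ that loses only constants. It cuts the tree at the common ancestor of two random vertices, in the spirit of Aldous' recursive decomposition [4] and of the tree-graph inequalities of Aizenman and Newman [2].

Section 2 proves this criterion. Sections 3 and 4 give the upper and lower bounds in Theorem 1.1, and Section 5 proves Theorem 1.2.

**Notation.** $(S_j)$ is a $\theta$-random walk from $0$, and $\xi$ has law $\theta$. The radius $\operatorname{rad}$ of a tree with displacements is $\max_u|V_u|$. Constants $c,C$ may change from line to line. The Green function $G$ of simple random walk satisfies $G(x)\le C(1+|x|)^{2-d}$, and $G(x)\sim\frac3{2\pi|x|}$ if $d=3$. Capacity is monotone and subadditive, and a ball of radius $r\ge1$ has capacity at most $Cr^{d-2}$. For a nonzero measure $\nu$ on $A$ and a finitely supported $f$ equal to $1$ on $A$,
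$$\frac{\nu(A)^2}{\sum_{x,y}\nu(x)\nu(y)G(x-y)}\le\operatorname{cap}A\le\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2,\tag{1.4}$$
with equality on the left for the equilibrium measure. See [13].

## 2. On the conditioned Galton–Watson tree

Let $p_n=\mathbb P(\#\mathcal T=n)$. We use the following standard facts. We have $p_n>0$ for all large $n$ congruent to $1$ modulo the span of $\mu$, and
$$cn^{-3/2}\le p_n\le Cn^{-3/2}\ \text{ if }p_n>0,\qquad 1-\mathbb Ee^{-s\#\mathcal T}\sim\sqrt{2s}/\sigma\quad(s\downarrow0).\tag{2.1}$$
The height of $\mathcal T_n$ has $j$-th moment at most $C_jn^{j/2}$ [1]. The depth of a uniform vertex, multiplied by $\sigma/\sqrt n$, converges in law to a variable $\mathcal R$ with density $xe^{-x^2/2}$ [15].

The total size $\Sigma_N$ of $N$ independent copies of $\mathcal T$ is the hitting time of $-N$ by a centred walk $Y$ with variance $\sigma^2$ and steps at least $-1$. Hence $\Sigma_N/N^2$ converges to a stable law that charges every interval of $(0,\infty)$. By moderate deviations for $Y$ [10, Theorem 3.7.1],
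$$\mathbb P(\Sigma_N\le n)\ge\mathbb P(Y_n\le-N)=\exp\Big(-(1+o(1))\frac{N^2}{2\sigma^2n}\Big)\qquad\text{if }\sqrt n\ll N\ll n.\tag{2.2}$$

Fix $\delta>0$ with $\sum_k\mu(k)e^{7\delta k}<\infty$. A *pointed* tree is a tree with displacements and one distinguished vertex.

*Splitting* a tree $\mathbf t$ at a vertex $z$ with $k\ge1$ children means deleting the $k$ edges from $z$ to its children. Their displacements are denoted $\xi_1,\dots,\xi_k$. This leaves a piece $\mathbf t_0$ containing the root and $z$, and the subtrees $\mathbf t_1,\dots,\mathbf t_k$ of the children. Positions in each piece are measured from its own root.

For $n\ge2$, choose a uniform ordered pair $(\omega,\omega')$ of distinct vertices of $\mathcal T_n$, and split at their most recent common ancestor $z$. Point $\mathbf t_0$ at $z$. Point any other piece at $\omega$ or $\omega'$ if it contains one of them (it cannot contain both), and at an independent uniform vertex otherwise.

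For $\boldsymbol\ell=(\ell_0,\dots,\ell_k)$ with $k\ge1$ and sum $n$, let
$$W(\boldsymbol\ell)=\frac{\mu(k)\prod_{i=0}^kp_{\ell_i}}{\mu(0)\,n(n-1)\,p_n}\;\ell_0\Big(\sum_{i\ne j,\ i,j\ge1}\ell_i\ell_j+2\sum_{i\ge1}\ell_i\Big).$$
Under $\mathbb E_{\boldsymbol\ell}$, let the $\xi_i$ and the pieces be independent, with $\xi_i\sim\theta$ and $\mathbf t_i$ a uniformly pointed copy of $\mathcal T_{\ell_i}$. Let $i^*$ be the first index of a largest $\ell_i$.

**Lemma 2.1.** *(a) For any nonnegative function $\phi$ of the $\xi_i$ and the pointed pieces, $\mathbb E\phi\le\sum_{\boldsymbol\ell}W(\boldsymbol\ell)\mathbb E_{\boldsymbol\ell}\phi$.*

*(b) Let $f\ge0$ satisfy $\sum_{j<n}p_jf(j)\le e^{3\delta}$, and put $U=\sum_{j<n}jp_jf(j)$. Then*
$$\sum_{\boldsymbol\ell}W(\boldsymbol\ell)\,(k+1)e^{3\delta(k+1)}\prod_{i\ne i^*}f(\ell_i)\le C\,\frac{U+U^2}n .$$

*Proof.* (a) For tree shapes, $\mathbb P(\mathcal T=\mathbf t)=\frac{\mu(k)}{\mu(0)}\prod_i\mathbb P(\mathcal T=\mathbf t_i)$. Consider the outcome in which the pointed pieces are prescribed, $\omega\in\mathbf t_i$ and $\omega'\in\mathbf t_j$, with $i,j\ge1$. Its probability is the $\mathbb P_{\boldsymbol\ell}$-probability of these pieces, multiplied by the term of $W$ containing $\ell_0\ell_i\ell_j$. The terms $\ell_0\ell_i$ correspond to $\omega=z$ or $\omega'=z$. Dropping the requirement that $z$ be a leaf of $\mathbf t_0$ gives the inequality.

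(b) Since $\ell_{i^*}\ge n/(k+1)$, (2.1) gives $p_{\ell_{i^*}}\le C(k+1)^{3/2}p_n$. The polynomial in $W$ is a sum of $k^2+k$ monomials. Each is at most $n$ times a product of one or two of the $\ell_i$, with distinct indices different from $i^*$. Fix $k$, $i^*$ and the monomial, and sum freely over the $\ell_i$ with $i\ne i^*$. This produces a factor of at most $(U+U^2)e^{3\delta k}$. The remaining sum is at most $\frac Cn\sum_k\mu(k)(k+1)^6e^{6\delta k}\le\frac Cn$. $\square$

Take $f=1$ in (b), and then $f(j)=e^{-aj/n}$ with $a\ge1$. In the second case $U\le C\sqrt{n/a}$, and $(\ell_i/n)^a\le(\ell_{i^*}/n)^a\le\prod_{j\ne i^*}f(\ell_j)$ for every $i$. We get, with $C$ independent of $a$ and $n$,
$$\sum_{\boldsymbol\ell}W(\boldsymbol\ell)e^{3\delta(k+1)}\le C,\qquad\sum_{\boldsymbol\ell}W(\boldsymbol\ell)e^{3\delta(k+1)}\sum_{i=0}^k\Big(\frac{\ell_i}n\Big)^a\le\frac C{\sqrt a}.\tag{2.3}$$

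**Lemma 2.2.** *For every $j\ge1$, $\mathbb E[\operatorname{rad}(\mathcal T_n)^j]\le C_jn^{j/4}$.*

*Proof.* It suffices to treat large $j$. Let $Z$ be $|V_z|$ plus the largest norm of an edge displacement. The height estimate gives $\mathbb EZ^j\le C_j'n^{j/4}$. Since $\operatorname{rad}\mathcal T_n\le\max_i\operatorname{rad}\mathbf t_i+Z$,
$$\operatorname{rad}(\mathcal T_n)^j\le e\sum_i\operatorname{rad}(\mathbf t_i)^j+(j+1)^jZ^j.$$
Suppose the claim holds with constant $B$ for all sizes below $n$. By Lemma 2.1(a) and (2.3), the expectation is at most $(Cj^{-1/2}B+C_j'')n^{j/4}$. Induction applies once $Cj^{-1/2}\le\frac12$ and $B=2C''_j$. $\square$

Let $m\ge1$ be real. A functional $\Psi\ge0$ of pointed trees is called *$m$-admissible with constant $A$* if it has the following two properties.

1. Suppose $\mathbf t$ is split at an ancestor $z$ of $\omega$, possibly $z=\omega$. Let $\omega_i\in\mathbf t_i$ be arbitrary, except that $\omega_i=\omega$ if $\omega\in\mathbf t_i$. Then
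$$\Psi(\mathbf t,\omega)\le\Psi(\mathbf t_0,z)+\sum_{i=1}^k\big(Am^{-1/4}|\xi_i|+\Psi(\mathbf t_i,\omega_i)\big).$$
2. $\Psi\le A(\varrho+\varrho^d)$, where $\varrho=(1+\operatorname{rad}\mathbf t)/m^{1/4}$.

Then $2\Psi$ is admissible with constant $2A$. Write $F(n)=\mathbb Ee^{\Psi(\mathcal T_n,\omega)}$, with $\omega$ uniform. We always take $m$ so large that $\mathbb Ee^{2Am^{-1/4}|\xi|}\le e^\delta$.

**Lemma 2.3.** *There are $\varepsilon_0>0$ and $m_0$, depending only on $A$, such that $F(n)\le e^{2\delta}$ for $m\ge m_0$ and $n\le\varepsilon_0m$.*

*Proof.* Let $g(n)=\mathbb E[e^\Psi;\Psi>\delta]$, so that $F\le e^\delta+g$. Fix $a$ so large that the last bound in (2.3) is at most $\frac12$. For large $m$, property 2 and Lemma 2.2 give $g(1)=0$ and $\mathbb P(\Psi>\delta)\le C(n/m)^{2a}$.

We prove by induction that $g(n)\le B(n/m)^a$ for $n\le\varepsilon_0m$. Here $B$ is chosen below and $B\varepsilon_0^a=\delta$. In particular the induction hypothesis gives $F\le e^{2\delta}$ for smaller sizes.

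Split $\mathcal T_n$. If every piece has $\Psi\le\delta$, then $e^{\Psi}\le\exp(\delta(k+1)+Am^{-1/4}\sum_i|\xi_i|)$, and this variable has bounded second moment by (2.3). By the Cauchy–Schwarz inequality, this case contributes at most $C'(n/m)^a$ to $g(n)$. The case in which some piece has $\Psi>\delta$ contributes at most
$$\sum_{\boldsymbol\ell}W(\boldsymbol\ell)e^{3\delta k}\sum_ig(\ell_i)\le\tfrac12B(n/m)^a.$$
So $B=2C'$ works. $\square$

The next lemma is the finite-size criterion.

**Lemma 2.4.** *For $D\ge1$ there are $K=K(D)$ and $m_0=m_0(A,D)$ with the following property. Let $m\ge m_0$, $m'\ge1$ and $s>0$. If*
$$F(n)\le\frac{De^{sn}}{1+n/m'}$$
*for all $n\le Km'$, then this inequality holds for all $n$.*

*Proof.* Put $f(j)=F(j)e^{-sj}$. Let $n>Km'$, and assume the bound for smaller sizes. For large $m$, Lemma 2.3 gives
$$\sum_{j<n}p_jf(j)\le e^{2\delta}+D\,\mathbb P(\#\mathcal T>\varepsilon_0m)\le e^{3\delta}.$$
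Also $U\le CD\sum_jj^{-1/2}(1+j/m')^{-1}\le CD\sqrt{m'}$, and $f(\ell_{i^*})\le(k+1)D/(1+n/m')$. By property 1 and Lemma 2.1,
$$f(n)\le\sum_{\boldsymbol\ell}W(\boldsymbol\ell)e^{\delta k}\prod_{i=0}^kf(\ell_i)\le\frac D{1+n/m'}\cdot\frac{CD^2m'}n .$$
Take $K=\max(1,CD^2)$. $\square$

By Lemma 2.3, the hypothesis of Lemma 2.4 holds with $D=e^{2\delta}$, $m'=\varepsilon_0m/K$ and $s=1/m'$. Applying this to $2\Psi$, we obtain for large $m$
$$\mathbb Ee^{2\Psi(\mathcal T_n,\omega)}\le Ce^{Cn/m}\qquad\text{for all }n,\tag{2.4}$$
where $C$ depends on $\Psi$ only through $A$.

**Proposition 2.5.** *For $m,M\ge1$, let $\Psi_{m,M}$ be $m$-admissible with a common constant, and let $F_{m,M}$ be the corresponding function. Let $Z\ge0$ and $\alpha,b'>0$ satisfy $\mathbb Ee^{u^\alpha Z}\le Ce^{b'u}$ for all $u\ge0$. Suppose that for every $K$,*
$$\limsup_{M\to\infty}\ \limsup_{m\to\infty}\ \max_{n\le Km}\Big(F_{m,M}(n)-\mathbb Ee^{(n/m)^\alpha Z}\Big)\le0.\tag{2.5}$$
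*Then for each $b>b'$ there are $D$ and $M$ such that $F_{m,M}(n)\le De^{bn/m}$ for all large $m$ and all $n$.*

*Proof.* Choose $D$ with $Ce^{b'u}+1\le De^{bu}/(1+u)$ for all $u\ge0$, and let $K=K(D)$. Choose $M$ so that the maximum in (2.5) is at most $1$ for large $m$. Apply Lemma 2.4 with $m'=m$ and $s=b/m$. $\square$

## 3. Proof of the upper bound in Theorem 1.1

In dimension three we bound capacity by length. A *network* is a finite connected union of segments in $\mathbb R^d$, and its length is the sum of their lengths. Let $\lambda_r(A)$ be the infimum of the lengths of networks whose closed $r$-neighbourhood contains $A$.

**Lemma 3.1.** *Let $A\subset\mathbb Z^d$, $r\ge1$ and $\lambda_r(A)<L$. Then $\operatorname{cap}A\le Cr^{d-3}(L+r)$. If $d=3$ and $\mathcal L:=\log\frac L{r+1}>0$, then*
$$\operatorname{cap}A\le\frac\pi3\,\frac L{\mathcal L}\Big(1+\frac3{\mathcal L}\Big).$$

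*Proof.* The first bound follows by covering $A$ with $C(1+L/r)$ balls of radius $2r$.

Let $d=3$, and let $\mathcal N$ be a covering network of length at most $L$. After subdivision, $\mathcal N$ can be built from a point by adding segments that each have an endpoint on the part already built. A segment of length $\lambda$ adds at most $\pi s^2\lambda$ to the volume $\mathrm{Vol}(s)$ of the $s$-neighbourhood. Hence $\mathrm{Vol}(s)\le\pi s^2L+\frac43\pi s^3$.

Let $h(x)$ be $\mathcal L^{-1}\log(L/\operatorname{dist}(x,\mathcal N))$, truncated to $[0,1]$. Integration by parts gives
$$\int|\nabla h|^2\le\mathcal L^{-2}\Big(\frac{\mathrm{Vol}(L)}{L^2}+2\int_{r+1}^L\frac{\mathrm{Vol}(s)}{s^3}\,ds\Big)\le\mathcal L^{-2}(2\pi L\mathcal L+5\pi L).$$
Let $f(x)$ be the average of $h$ over the unit cube centred at $x\in\mathbb Z^3$. Then $f=1$ on $A$. The increment of $f$ along an edge in direction $i$ is the integral of $\partial_ih$ against a probability density, and these densities sum to $1$ over the edges in that direction. By Jensen's inequality, $\sum_{\text{edges}}(f(x)-f(y))^2\le\int|\nabla h|^2$. Now apply (1.4). $\square$

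For a pointed tree, let $\lambda_r(\mathbf t,\omega)$ be the same infimum for the range of $\mathbf t$, restricted to networks containing $0$ and $V_\omega$. Put
$$\beta=\frac{v^2}{8\sigma^2}.$$

**Lemma 3.2.** *For $b>\beta$ there are $D$ and $M_0$ such that, for all large $m$, all $M\ge M_0$ and all $n$,*
$$\mathbb E\exp\big(m^{-1/4}\lambda_{Mm^{1/4}}(\mathcal T_n,\omega)\big)\le De^{bn/m}.$$

*Proof.* Let $r=Mm^{1/4}$ and $\Psi_{m,M}=m^{-1/4}\lambda_r$. Property 1 holds, because networks for the pieces can be joined by the segments $\xi_i$. If $\operatorname{rad}\mathbf t\le r$, then $\lambda_r(\mathbf t,\omega)=|V_\omega|$. Otherwise a grid of mesh $r/\sqrt d$ gives $\lambda_r(\mathbf t,\omega)\le C(\operatorname{rad}\mathbf t)^d/r^{d-1}$. So $\Psi_{m,M}$ is admissible, with a constant independent of $m$ and $M$.

For $n\le Km$, the Cauchy–Schwarz inequality, (2.4) and Lemma 2.2 yield
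$$F_{m,M}(n)\le\mathbb Ee^{m^{-1/4}|V_\omega|}+C_KM^{-2}.$$
Let $N$ be a centred Gaussian vector with the covariance of $\theta$, independent of $\mathcal R$, and put $Z=\sqrt{\mathcal R/\sigma}\,|N|$. If $n/m\to u\in[0,K]$, then $m^{-1/4}|V_\omega|\to u^{1/4}Z$ in law. The exponentials are uniformly integrable by (2.4). This proves (2.5) with $\alpha=\frac14$.

Finally, for $\varepsilon>0$ and $a\ge0$,
$$a|N|\le\frac{(1+\varepsilon)va^2}2+\frac{|N|^2}{2(1+\varepsilon)v},\qquad a\mathcal R\le\frac{(1+\varepsilon)a^2}2+\frac{\mathcal R^2}{2(1+\varepsilon)}.$$
The last term in each inequality has an integrable exponential. Integrating first over $N$ and then over $\mathcal R$ gives $\mathbb Ee^{u^{1/4}Z}\le C_\varepsilon e^{(1+\varepsilon)^3\beta u}$. Proposition 2.5 and monotonicity in $M$ conclude the proof. $\square$

*Proof of the upper bound for $d=3$.* Fix $b>\beta$ and $\varepsilon\in(0,1)$. For $L=\tau n^{1/4}$ choose
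$$m=(4bn/L)^{4/3},\quad\text{so that}\quad\frac{bn}m-\frac L{m^{1/4}}=-J(b)\,\tau^{4/3},\qquad J(b):=\tfrac34(4b)^{-1/3}.\tag{3.1}$$
Take $\tau=(1-\varepsilon)\frac4\pi t_n\log t_n$ and $r=M_0m^{1/4}$. Then $m\to\infty$, because $I_3(t_n)=o(n)$. By Lemma 3.2,
$$\mathbb P(\lambda_r(R_n)\ge L)\le De^{-J(b)\tau^{4/3}}.$$
Since $L/r\asymp\tau^{4/3}$, we have $\mathcal L\sim\frac43\log t_n$. On $\{\lambda_r(R_n)<L\}$, Lemma 3.1 therefore gives $\operatorname{cap}R_n\le(1-\varepsilon+o(1))\,t_nn^{1/4}$. Let $b\downarrow\beta$ and $\varepsilon\downarrow0$, and note that $J(\beta)(4/\pi)^{4/3}=\kappa_3$. $\square$

*Proof of the upper bound for $d=4,5$.* Define
$$\kappa_d=\liminf_{x\to\infty}\big(-x^{-q}\log\mathbb P(X>x)\big)\in[0,\infty].\tag{3.2}$$
The functional $\Psi=m^{-\gamma}\operatorname{cap}(\text{range})$ is $m$-admissible. By (1.2), (2.4) and Fatou's lemma, $\mathbb Ee^{u^\gamma X}\le Ce^{Cu}$ for all $u>0$. Markov's inequality with $u=cx^q$ then shows that $\kappa_d>0$.

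Fix $0<\kappa<\kappa_d$. Let $y_0$ maximize $y-\kappa y^q$ over $y>0$, and let $b'$ be the maximum. Then $u^\gamma x\le b'u+\kappa x^q$ for $u,x\ge0$, and $\mathbb Ee^{\kappa X^q}<\infty$. Hence $\mathbb Ee^{u^\gamma X}\le Ce^{b'u}$.

Condition (2.5) holds with $Z=X$ and $\alpha=\gamma$, by (1.2) and the uniform integrability given by (2.4). Let $b>b'$, and apply Proposition 2.5 with $m=n/u$ and $u=(t_n/y_0)^q$. Here $m\to\infty$, so
$$\mathbb P(\operatorname{cap}R_n\ge t_nn^\gamma)\le De^{bu-t_nu^\gamma}=D\exp\big(-(y_0-b)\,y_0^{-q}\,t_n^q\big).$$
As $b\downarrow b'$, the coefficient $(y_0-b)y_0^{-q}$ tends to $\kappa$. Let $\kappa\uparrow\kappa_d$. The finiteness of $\kappa_d$ is proved in the next section. $\square$

## 4. Proof of the lower bound in Theorem 1.1

We use the first $H$ levels of Kesten's size-biased tree [12]. It has a spine with vertices at levels $0,\dots,H$. Independently, each spine vertex below level $H$ has $k$ children with probability $k\mu(k)$. A uniformly chosen child continues the spine, and the others are roots of independent copies of $\mathcal T$, called side trees. The mean number of side trees per level is $\sigma^2$.

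Let $\widehat R_H$ be the range, and let $M_H$ be the number of vertices other than the last spine vertex.

**Lemma 4.1.** *There are $c>0$ and $j_0$ such that for all $H,n,x$,*
$$\mathbb P(\operatorname{cap}R_n\ge x)\ge c\,\mathbb P(\operatorname{cap}\widehat R_H\ge x,\ M_H\le n-j_0).$$

*Proof.* Consider a tree with a distinguished vertex of depth at least $H$, and cut it at the ancestor of that vertex at depth $H$. Its Galton–Watson probability is the probability of the lower part under the above construction, times the Galton–Watson probability of the upper part. Summing over such pointed trees of size $n$ gives
$$np_n\,\mathbb P(\operatorname{cap}R_n\ge x)\ge\mathbb E\big[(n-M_H)\,p_{n-M_H};\ \operatorname{cap}\widehat R_H\ge x,\ M_H<n\big].$$
The span of $\mu$ divides $M_H$. So (2.1) gives $(n-M_H)p_{n-M_H}\ge cn^{-1/2}$ whenever $n-M_H\ge j_0$. $\square$

**Lemma 4.2.** *Let $d=3$, $L/H\to0$ and $L^2/H\to\infty$. For each $\varepsilon\in(0,1)$,*
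$$\mathbb P\Big(\operatorname{cap}\{S_0,\dots,S_H\}\ge(1-\varepsilon)\frac\pi3\frac L{\log(L^2/H)}\Big)\ge\exp\Big(-(1+o(1))\frac{L^2}{2vH}\Big).$$

*Proof.* Let $a=L/H$, and let $\mathbf e$ be a unit eigenvector of the covariance for the eigenvalue $v$. Under $\mathbb Q$, let the $H$ steps have law proportional to $e^{(a/v)\mathbf e\cdot x}\theta(x)$. Their mean is $a\mathbf e+O(a^2)$. By Chebyshev's inequality, $\log\frac{d\mathbb Q}{d\mathbb P}\sim\frac{Ha^2}{2v}$ in $\mathbb Q$-probability. It therefore suffices to show that the $\mathbb Q$-probability of the event stays bounded away from $0$.

The tilted law dominates a fixed multiple of a fixed nondegenerate symmetric law. Hence $\sup_x\mathbb Q(S_j=x)\le Cj^{-3/2}$, which gives $\mathbb E_{\mathbb Q}G(S_j)^2\le C/j$. The indices $j\le a^{-2}$ thus contribute $O(1/a)$ to $\sum_j\mathbb E_{\mathbb Q}G(S_j)$.

For $j>a^{-2}$ and fixed $\eta>0$, a fourth moment bound gives $\mathbb Q(|S_j|<(1-\eta)ja)\le C_\eta(ja^2)^{-2}$. By the Cauchy–Schwarz inequality, these events contribute at most $C_\eta\sum_{j>a^{-2}}j^{-3/2}a^{-2}=O(1/a)$. On their complements we use the asymptotics of $G$. Letting $\eta\downarrow0$, we obtain
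$$\mathbb E_{\mathbb Q}\sum_{i,j=0}^HG(S_i-S_j)\le(1+o(1))\frac{3H}{\pi a}\log(Ha^2).$$
Apply Markov's inequality, and then (1.4) with $\nu=\sum_i\delta_{S_i}$. The event has $\mathbb Q$-probability at least $\varepsilon-o(1)$. $\square$

*Proof of the lower bound for $d=3$.* Let $L=\tau n^{1/4}$ with $\tau=(1+\varepsilon)\frac4\pi t_n\log t_n$, and let
$$H=\big\lfloor(L^2n/(2v\sigma^2))^{1/3}\big\rfloor .$$
Then $\sqrt n\ll H\ll n$, $L/H\to0$ and $L^2/H\asymp\tau^{4/3}$. The law of large numbers and (2.2) give
$$\mathbb P(M_H\le n-j_0)\ge e^{-(1+o(1))\sigma^2H^2/(2n)}.$$
Independently of $M_H$, the spine carries a $\theta$-walk. By Lemma 4.2, its capacity exceeds $t_nn^{1/4}$ with probability at least $e^{-(1+o(1))L^2/(2vH)}$. Finally,
$$\frac{\sigma^2H^2}{2n}+\frac{L^2}{2vH}\sim J(\beta)\,\tau^{4/3}.\tag{4.1}$$
Apply Lemma 4.1 and let $\varepsilon\downarrow0$. $\square$

**Lemma 4.3.** *Let $d\in\{4,5\}$ and $\varepsilon\in(0,\frac12)$. There is $C_\varepsilon$ such that, for every $x>0$ with $\mathbb P(X>x)>0$ and every $(t_n)$ as in Theorem 1.1,*
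$$\liminf_{n\to\infty}\frac{\log\mathbb P(\operatorname{cap}R_n\ge t_nn^\gamma)}{t_n^q}\ge-(1+3\varepsilon)^{2q}\;\frac{C_\varepsilon(1+x)-\log\mathbb P(X>x)}{x^q}.$$

*Proof.* Put
$$N=\big\lceil((1+3\varepsilon)^2t_n/x)^q\big\rceil,\qquad\ell=\Big\lfloor\frac n{(1+3\varepsilon)N}\Big\rfloor,\qquad h=2\lceil\sqrt\ell\,\rceil,\qquad H=2Nh .$$
Both $N$ and $\ell$ tend to infinity. Divide the spine into $N$ sections of $2h$ levels. Call a section *good* if the following two conditions hold.

* At an even level in its second half, there is a side tree with size in $[\ell,(1+\varepsilon)\ell]$ and capacity at least $y:=x\ell^\gamma$.
* The section and its side trees contain at most $\varepsilon\ell$ other vertices.

By (1.2) and (2.1), a given side tree qualifies with probability at least $c_\varepsilon\ell^{-1/2}\mathbb P(X>x)$ for large $\ell$. There are $h/2$ possible levels, and they give disjoint events. The other side trees are $O(\sqrt\ell)$ in number with probability bounded below, so the second condition costs a factor $c_\varepsilon$, by the stable limit for $\Sigma_N$. The sections are thus independently good with probability at least $c_\varepsilon\mathbb P(X>x)$.

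Condition on the tree and on all displacements off the spine, with all sections good. Then $M_H\le N(1+2\varepsilon)\ell\le n-j_0$. Let $s_i$ be the level of the $i$-th selected side tree, and let $A_i$ be its range relative to the spine vertex at that level. The spine still carries a $\theta$-walk $S$.

Let $\rho=K\ell^{1/4}$, where $K\ge1$ is a constant chosen below. Let $Q_i$ be the set of points of $(i\rho,0,\dots,0)+[0,\rho)^d$ that lie in the lattice generated by $\theta*\theta$. With $s_0=0$, the gaps $s_i-s_{i-1}$ are even and lie in $[h,3h]$. By the local limit theorem, for large $\ell$ the law of $(S_{s_i})_{i\le N}$ dominates $(ce^{-CK^2})^N$ times the law of independent variables $Z_i$, uniform on $Q_i$.

The sets $Q_i$ are disjoint and lie in a tube of width $\rho$. Since $d\ge4$, we can sum $G$ first along the tube. Uniformly in $z\in\mathbb Z^d$, this gives
$$\sum_i\mathbb EG(z+Z_i)\le C\rho^{-d}\sup_{z'\in\mathbb Z^{d-1}}\ \sum_{z''\in\mathbb Z^{d-1}\cap[0,\rho)^{d-1}}(1+|z'+z''|)^{3-d}\le C\rho^{2-d}.$$

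Let $\nu_i$ be the equilibrium measure of $A_i$, rescaled to have mass $y$ and translated by $Z_i$. Its energy is at most $y$. The expected sum of the mutual energies of the $\nu_i$ is at most
$$CNy^2\rho^{2-d}=CxK^{2-d}\,Ny .$$
Take $K=\max(1,(2Cx/\varepsilon)^{1/(d-2)})$, so that $K^2\le C_\varepsilon(1+x)$. With probability at least $\frac12$, the measure $\sum_i\nu_i$ has energy at most $(1+\varepsilon)Ny$. In that case (1.4) gives
$$\operatorname{cap}\bigcup_i(Z_i+A_i)\ge\frac{Ny}{1+\varepsilon}\ge t_nn^\gamma .$$
By Lemma 4.1, $\mathbb P(\operatorname{cap}R_n\ge t_nn^\gamma)\ge c\big(e^{-C_\varepsilon(1+x)}\mathbb P(X>x)\big)^N$. $\square$

*Proof of the lower bound for $d=4,5$.* Lemma 4.3 with one fixed $x$, compared with the upper bound, shows that $\kappa_d<\infty$. Now let $x\to\infty$ along a sequence realizing (3.2). Since $q>1$, the term $C_\varepsilon(1+x)$ is negligible. Then let $\varepsilon\downarrow0$. $\square$

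*Proof of the statement about $X$.* The proof of (1.3) applies along any subsequence and to all admissible $t_n$. So for each $\varepsilon>0$, each large fixed $t$ and all $n\ge n_0(t)$, the ratio of the two sides of (1.3) at $t_n=t$ is within $\varepsilon$ of $1$. By (1.2),
$$\limsup_n\mathbb P(\operatorname{cap}R_n\ge tn^\gamma)\le\mathbb P(X\ge t)\le\liminf_n\mathbb P(\operatorname{cap}R_n\ge(t-1)n^\gamma).$$
Since $I_d(t-1)\sim I_d(t)$, Theorem 1.1 follows. $\square$

## 5. Proof of Theorem 1.2

Put $\sigma_*=\min(1/\sigma,\sigma/2)$ and $\beta_*=v^2/(8\sigma_*^2)$. Then $\beta_*>\beta$, and the constant in the theorem is $c_3=\frac\pi3J(\beta_*)^{-3/4}$.

Suppose $u_n$ lies at height $H$ in the tree rooted at $w_\zeta$. The first $n+1$ vertices then consist of the *line* from $w_0$ to $u_n$, which has $\zeta+H$ edges, together with complete *hanging trees* of two kinds.

* One tree is rooted at each of $w_0,\dots,w_{\zeta-1}$.
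* Each of the $H$ strict ancestors of $u_n$ in its own tree has some number $j$ of children to the left of the line, and each of these roots a tree.

The second feature has weight $\bar\mu(j)=\mu([j+1,\infty))$, and $\bar\mu$ is a probability law with mean $\sigma^2/2$. Under $\mathbb E_{\zeta,H}$, let these numbers be independent with law $\bar\mu$, and let the hanging trees be independent copies of $\mathcal T$. Multiplying the weights gives, for $\phi\ge0$,
$$\sum_{n\ge0}\mathbb E\,\phi(\text{first }n+1\text{ vertices})=\sum_{\zeta,H\ge0}\mathbb E_{\zeta,H}\,\phi .\tag{5.1}$$

**Lemma 5.1.** *For $b>\beta_*$ there are $M$ and $C$ such that, for all large $m$ and all $n$,*
$$\mathbb E\exp\big(m^{-1/4}\lambda_{2Mm^{1/4}}(R[0,n])\big)\le Ce^{bn/m}.$$

*Proof.* Write $f=m^{-1/4}$ and $s=b/m$, and fix $a$ with $v/2<a<\sigma_*\sqrt{2b}$.

*The line.* Choose $\varepsilon>0$ with $(1+\varepsilon)^4v/2<a$. Choose a finite set $\mathcal E$ of unit vectors with $|x|\le(1+\varepsilon)\max_{\mathbf e\in\mathcal E}\mathbf e\cdot x$ for all $x$. For large $m$, each process $\exp((1+\varepsilon)^2f\,\mathbf e\cdot S_j-aj/\sqrt m)$ is a supermartingale. If $T$ is the first time at which $|S|>M_1m^{1/4}$, optional stopping gives
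$$\mathbb Ee^{f|S_T|-aT/\sqrt m}\le e^{-\varepsilon M_1}\#\mathcal E\le\tfrac12$$
for a large enough $M_1$.

Iterate this stopping rule, and let $P_h$ be the polygon through $0$ and the successive exit points up to time $h$. It passes within $M_1m^{1/4}$ of each of $S_0,\dots,S_h$. Summing over the number of exits gives
$$\mathbb Ee^{f\,\mathrm{length}(P_h)}\le2e^{ah/\sqrt m}.\tag{5.2}$$

*The hanging trees.* Let $r=Mm^{1/4}$ with $M\ge\max(M_0,M_1)$, where $M_0$ comes from Lemma 3.2. Call a hanging tree *large* if $|\xi|+\operatorname{rad}>r$, where $\xi$ is the displacement joining it to the line ($\xi=0$ for the first kind). Trees that are not large lie within $2r$ of the polygon. A large tree is covered by adding length $M_1m^{1/4}+|\xi|+\lambda_r(\mathcal T,\text{root})$.

Give each hanging tree the weight $e^{-s\#\mathcal T}$, multiplied by the exponential of $f$ times this added length if it is large. Its mean weight is at most
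$$\mathbb Ee^{-s\#\mathcal T}+e^{M_1}\,\mathbb E\big[e^{f|\xi|+f\lambda_r(\mathcal T,\text{root})-s\#\mathcal T};\ \text{large}\big].$$
By Lemma 3.2, sizes above $Km$ contribute at most $C(Km)^{-1/2}$ to the last expectation. For a size $j\le Km$, Lemma 2.2 gives $\mathbb P(\text{large}\mid\#\mathcal T=j)\le Cj^2/(M^8m^2)$. By (2.4) and the Cauchy–Schwarz inequality, these sizes contribute at most
$$C_KM^{-4}\sum_{j\le Km}p_j\,\frac jm\le C'_KM^{-4}m^{-1/2}.$$
Fix $\eta>0$, and choose $K$ and then $M$ large. By (2.1), for large $m$ the mean weight is at most
$$y:=1-\frac{\sqrt{2b}/\sigma-\eta}{\sqrt m}.$$
Moreover $1-\sum_j\bar\mu(j)y^j\sim\frac{\sigma^2}2(1-y)$. For small $\eta$, both $y$ and $\sum_j\bar\mu(j)y^j$ are therefore at most $e^{-a'/\sqrt m}$, for some $a'>a$.

*Conclusion.* The index $n$ is at least the total size of the hanging trees. Hence (5.1) and (5.2) give
$$\sum_{n\ge0}e^{-sn}\,\mathbb Ee^{f\lambda_{2r}(R[0,n])}\le2\sum_{\zeta,H\ge0}e^{-(a'-a)(\zeta+H)/\sqrt m}\le Cm.$$
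The expectation on the left is nondecreasing in $n$. Keeping only the indices in $[n,n+m]$ proves the lemma. $\square$

*Proof of the upper bound in Theorem 1.2.* Fix $b>\beta_*$ and $\varepsilon>0$. Take $L=\tau n^{1/4}$ with $J(b)\tau^{4/3}=(1+\varepsilon)\log_2n$, take $m$ as in (3.1), and let $r=Mm^{1/4}$. By Lemma 5.1,
$$\mathbb P(\lambda_{2r}(R[0,n])\ge L)\le C(\log n)^{-1-\varepsilon}.$$
This is summable along $n=\lfloor(1+\varepsilon)^j\rfloor$. Here $m\asymp n/\log_2n$ and $L/r\asymp\log_2n$. By Lemma 3.1, almost surely for all large $n$ in this sequence,
$$\operatorname{cap}R[0,n]\le\begin{cases}(\frac\pi3+o(1))\,L/\log_3n,&d=3,\\ Cm^\gamma\log_2n\le C\varphi_d(n),&d=4,5.\end{cases}$$
Monotonicity in $n$ shows that the limsup is finite. For $d=3$, letting $\varepsilon\downarrow0$ and $b\downarrow\beta_*$ shows that it is at most $c_3$. $\square$

*Proof of the lower bound in Theorem 1.2.* We first show that, for some $\varepsilon>0$ and all large $n$,
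$$\mathbb P\big(\operatorname{cap}R[0,n]\ge c'\varphi_d(n)\big)\ge(\log n)^{-1+\varepsilon}.\tag{5.3}$$
Here $c'$ is any number below $c_3$ if $d=3$, and some positive number if $d=4,5$.

Let $d=4,5$ and $t=(\log_2n/(2\kappa_d))^{1/q}$. Ask that one of the first $\lfloor\sqrt n\rfloor$ trees have size in $[n/4,n/2]$ and capacity at least $t(n/4)^\gamma$, and that the others have total size below $n/4$. By Theorem 1.1, (2.1) and the stable limit for $\Sigma_N$, this has probability at least $(\log n)^{-1/2+o(1)}$. This gives (5.3).

Let $d=3$. Take $L=\tau n^{1/4}$ with $J(\beta_*)\tau^{4/3}=(1-2\varepsilon)\log_2n$, and put
$$h=\big\lfloor(L^2n/(2v\sigma_*^2))^{1/3}\big\rfloor,\qquad k=\lceil\sqrt n\,\rceil=o(h).$$
In (5.1), keep the $k^2$ pairs $(\zeta,H)$ in $[h,h+k)\times[0,k)$ if $\sigma^2\ge2$, and in $[0,k)\times[h,h+k)$ otherwise. With probability tending to one, the number of hanging trees is $(1+o(1))h$ in the first case and $(\frac{\sigma^2}2+o(1))h$ in the second. In both cases this equals $(\sigma\sigma_*+o(1))h$.

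By (2.2), for each such pair the configuration has at most $n+1$ vertices with probability at least $e^{-(1+o(1))\sigma_*^2h^2/(2n)}$. Since $k^2\ge n$, it follows that
$$\max_{i\le n}\mathbb P(u_i\text{ is at distance at least }h\text{ from }w_0)\ge e^{-(1+o(1))\sigma_*^2h^2/(2n)}.$$
Given the forest, the line to such a vertex carries a $\theta$-walk contained in $R[0,n]$. Apply Lemma 4.2, and (4.1) with $\sigma_*$ and $\beta_*$ in place of $\sigma$ and $\beta$. With probability at least $(\log n)^{-1+2\varepsilon+o(1)}$, the capacity is at least $(1-\varepsilon)\frac\pi3L/\log_3n$. This proves (5.3) when $\varepsilon$ is small.

Now let $n_j=\lfloor e^{j^{1+\varepsilon}}\rfloor$ and $N_j=\lceil j^2\sqrt{n_{j-1}}\,\rceil$. Let $E_j$ be the event that the following two conditions hold.

* The forest started from $w_{N_j}$ satisfies the event in (5.3) with $n=n_j$.
* The trees with indices in $[N_j,N_{j+1})$ have total size greater than $n_j$.

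For large $j$ these events are independent, since they depend on disjoint parts of the forest. By (2.1), the second condition fails with probability at most $e\,(\mathbb Ee^{-\#\mathcal T/n_j})^{N_{j+1}-N_j}\le Ce^{-cj^2}$. Hence $\sum_j\mathbb P(E_j)=\infty$, and infinitely many $E_j$ occur almost surely.

For each $\eta>0$, the probabilities $\mathbb P(\Sigma_{N_j}>\eta n_j)\le CN_j/\sqrt{\eta n_j}$ are summable. So the first $N_j$ trees contain $o(n_j)$ vertices almost surely, and the limsup in Theorem 1.2 is at least $c'$.

Finally, deleting finitely many trees and edges of the ray does not change the limsup. By Kolmogorov's zero–one law it is almost surely constant. $\square$
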